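\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale=0.8]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Convergence to Self-similarity in a Kinetic Model for Grain Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that solutions to Fradkov's kinetic model for two-dimensional grain growth become self-similar for large times, provided that the ratio $\beta$ of switching to vanishing events lies below a universal constant. The result is global. It covers all data of finite area that are not purely hexagonal and have a finite seventh moment in the number of sides, and under a moment condition on the areas the rate is algebraic. For the proof we regard physical time as an unknown function of the accumulated coupling weight. We first show that the grain distribution depends on this clock with fading memory. We then compare the variations of the area and of the polyhedral defect in the nonlinear problem that arises as $\beta\to0$. Since both quantities are conserved, this yields a maximum principle which damps the oscillations of the clock.
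\end{abstract}

\noindent Keywords: \emph{grain growth, kinetic model, self-similar solution, global stability}

\noindent MSC (2020): 35B40, 35C06, 35Q82, 60J27, 74A50

\tableofcontents

\section{Introduction}

In experiments and simulations, a coarsening network of grains forgets its initial state. The mean area grows linearly in time, and the joint distribution of rescaled areas and numbers of sides settles down to a universal form. The kinetic models of Fradkov \cite{Fr88}, Marder \cite{Ma87}, and Flyvbjerg \cite{Fl93} were designed to explain this behaviour, which is called normal grain growth.

The mathematical theory of such models comprises well-posedness \cite{HHNV08,KMP}, related particle systems \cite{KM,KMP}, and the existence of self-similar solutions to Fradkov's model, which is due to Herrmann, Lauren\c{c}ot, and Niethammer \cite{HLN12}. These authors observed that all their numerical solutions approach the same profile, and conjectured that it is a global attractor of their scheme. To our knowledge, convergence has not been proved for any of the three models, even for data close to a profile. In this article we prove global convergence for Fradkov's model when neighbour switching is sufficiently rare.

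\subsection{Fradkov's mean-field model}

Let $f_n(a,t)$ be the number density of grains with area $a>0$ and topological class $2\le n\le N$, where $7\le N\le\infty$. The model reads
\begin{equation}\label{model}
\partial_tf_n+(n-6)\partial_af_n=\Gamma(t)(Jf)_n,\qquad f_n(0,t)=0\quad\text{for }n\ge7.
\end{equation}
The transport term expresses the von Neumann--Mullins law. The coupling operator is
\[
(Jf)_n=\kappa^+_{n-1}f_{n-1}+\kappa^-_{n+1}f_{n+1}-\kappa_nf_n,\qquad\kappa_n=\kappa_n^++\kappa_n^-,
\]
where $\kappa_n^+=\beta n$ for $2\le n<N$, $\kappa_n^-=(1+\beta)n$ for $2<n\le N$, and all other rates vanish. We set
\[
X_n=\int_0^\infty f_n\dd a,\quad Y_n=\int_0^\infty af_n\dd a,\quad A=\sum_nY_n,\quad P=\sum_n(n-6)X_n.
\]
The coupling weight $\Gamma$ is determined by the polyhedral formula $P=0$. Since $\mathrm dA/\mathrm dt=P$, the area $A$ is then conserved.

By a \emph{solution} we mean a locally integrable $\Gamma\ge0$ together with a nonnegative mild solution $f$ to \eqref{model} that is continuous in $t\in[0,\infty)$ with values in $\ell^1(L^1)$, has finite area, and satisfies $P(t)=0$ for all $t$. For $0<\beta<2$ and sufficiently regular, rapidly decaying data, such solutions are constructed in \cite{HHNV08}. Data with $f_n=0$ for all $n\ne6$ are stationary with $\Gamma=0$, and we call them \emph{hexagonal}.

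\subsection{Self-similar solutions and main result}

Self-similar solutions have the form $f_n=t^{-2}g_n(a/t)$ and $\Gamma=\gamma/t$, where
\begin{equation}\label{profile}
-2g_n-(\xi+6-n)g_n'=\gamma(Jg)_n,\qquad g_n(0)=0\quad\text{for }n\ge7.
\end{equation}
We use the following result \cite[Theorem 1]{HLN12}. For $0<\beta<2$ and $7\le N\le\infty$ there are $\gamma>0$ and a nontrivial weak solution $g\ge0$ to \eqref{profile} with $P=0$ and $\sum_n\int(e^{\lambda n}+e^{\lambda\xi})g_n\dd\xi<\infty$ for $0<\lambda<\ln(1+1/\beta)$.

We fix one such profile. Given a solution $f$, we multiply $g$ by the constant that makes the two areas equal, and define
\[
F_n(a,t)=\int_a^\infty f_n,\qquad G_n(\xi)=\int_\xi^\infty g_n,\qquad s(t)=\int_0^t\Gamma,
\]
\[
D(t)=\sum_n\Big(|tX_n(t)-G_n(0)|+\int_0^\infty|tF_n(t\xi,t)-G_n(\xi)|\dd\xi\Big).
\]

\begin{theorem}\label{main}
There exist $\beta_0>0$ and $\delta>0$ with the following property. Let $0<\beta\le\beta_0$ and $7\le N\le\infty$, and let $f$ be a solution whose initial data are not hexagonal and satisfy $\sum_nn^7X_n(0)<\infty$. Then
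\[
D(t)\to0\qquad\text{and}\qquad s(t)/\ln t\to\gamma\qquad\text{as }t\to\infty.
\]
If in addition
\begin{equation}\label{third}
\sum_n\int_0^\infty a^3f_n(a,0)\dd a<\infty,
\end{equation}
then $D(t)=O(t^{-\delta})$ and $s(t)=\gamma\ln t+\mathrm{const}+O(t^{-\delta})$.
\end{theorem}

We add some comments.
\begin{enumerate}
\item The constants $\beta_0$ and $\delta$ depend neither on $N$ nor on the data, which need not be close to the profile. For $N<\infty$ the self-similar solution attracts every non-hexagonal solution.
\item The mean grain area is asymptotic to a multiple of $t$, and the fractions $X_n/\sum_mX_m$ converge. The limits depend only on $\beta$ and $N$. The proof also gives $1/\gamma=6-30\beta+O(\beta^2)$.
\item For $N=\infty$ some moment condition in $n$ is necessary. In the notation of Section \ref{S.repr}, $e^sn(s)$ is a martingale until class $2$ is reached, with variance at most $Cn(0)e^s$. A grain with $n(0)\ge Ce^{s(t)}$ therefore survives until time $t$ with probability at least $1/2$. The assertion of the theorem thus forces all initial moments in $n$ of order less than $1/\gamma$ to be finite.
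\item Our proof does not cover all $\beta\in(0,2)$. The constant $\beta_0$ is small and we have not computed it. Convergence remains open for larger values, including the range $0.8\lesssim\beta\lesssim1.5$ quoted in \cite{HHNV08} for experimental data.
\end{enumerate}

Global convergence to self-similarity is mostly known for models that can be linearized by a transform \cite{GM03,MP04}, and for perturbations of such models \cite{CT}. The present situation is different. As $\beta\to0$, almost all grains become hexagons of negligible size, and the area is carried by the rare grains that have recently jumped to class $7$. These grains obey a nonlinear problem for which we know no explicit solution formula. We use three known devices: the description of grains by jump processes \cite{KMP}, an internal clock \cite{KM}, and the reduction of stability to a scalar problem with memory, as for models of Lifshitz--Slyozov--Wagner type \cite{CD}.

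Our strategy is to show that $\alpha=A/(6\beta tX_6)$ converges. In Section \ref{S.apriori} we bound $\alpha$ from above and below. In Section \ref{S.linear} we prescribe the clock $s\mapsto t$, which makes the problem linear, and show that the distant past has little influence. The key argument is in Section \ref{S.conv}. When $\alpha$ is extremal, the clock lies on one side of an exponential one. This changes the number of shrinking grains in two opposite ways, through the times at which grains lose sides and through the time at which they gain one. The second effect is small, and the polyhedral formula transfers this smallness to the first. The first effect in turn controls the change of area, which comes out too small to account for the value of $\alpha$.

\section{Representation of solutions and a priori bounds}\label{S.apriori}

From now on $\beta$ is sufficiently small. Constants $C$ are independent of $\beta$, $N$, and the solution, and subscripts indicate further dependencies. Until Section \ref{S.end} we assume all hypotheses of Theorem \ref{main}, including \eqref{third}.

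\subsection{Grains and moment balances}\label{S.repr}

Let $n(s)$ be the Markov chain that jumps from $n$ to $n\pm1$ with rate $\kappa_n^\pm$. Its generator $Q$ is the transpose of $J$. A \emph{grain} has class $n(s(t))$ at time $t$, its area changes with speed $n-6$, and it is removed when the area reaches $0$. Iterating Duhamel's formula expands $f$ in the number of jumps and shows that $f(\cdot,t)$ is the distribution of the surviving grains. The remainder tends to zero because the chain does not explode and $\sum nX_n=6\sum X_n$ is locally bounded. In particular,
\begin{equation}\label{balance}
\frac{\mathrm dX_n}{\mathrm ds}=(JX)_n\quad(n\ge6),\qquad\frac{\mathrm dY_n}{\mathrm dt}=(n-6)X_n+\Gamma(JY)_n\quad(n\ge2).
\end{equation}
A direct computation gives $Q\binom n7\le-7\binom n7+6\beta\binom n6$, and $\binom n6\le7\binom n7$ for $n\ge7$. This proves the first of the inequalities
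\begin{equation}\label{lyap}
Q\tbinom n7\le-(7-42\beta)\tbinom n7+6\beta\one_{n=6},\qquad Q(n-2)^2\le-(n-2)^2+2\beta,
\end{equation}
and the second is immediate. For the chain with $n(0)=m$ we deduce
\begin{equation}\label{chain}
\EE\tbinom{n(s)}7\le m^7e^{-6.9s}+\beta,\qquad\EE(n(s)-2)^2\le m^2e^{-s}+2\beta.
\end{equation}

\subsection{Bounds for large times}

For a signed measure $\nu$ in the variables $\xi>0$ and $n$, let $F_n(\nu;y)$ be its mass on $(y,\infty)\times\{n\}$. We write $X_n(\nu)=F_n(\nu;0)$ and $P(\nu)=\sum(n-6)X_n(\nu)$. A \emph{state} is a measure $p\ge0$ with $X_6(p)=1$, and we set
\[
K(p)=\beta+\langle p,\ \xi+\xi^3+n^7\one_{n\ne6}\rangle.
\]
The state of a solution at time $t$ is the image of $f(\cdot,t)/X_6(t)$ under $a\mapsto\xi=a/t$. We also introduce
\begin{equation}\label{mualpha}
\alpha=\frac A{6\beta tX_6}=\frac{\langle p,\xi\rangle}{6\beta},\qquad
\mu=-\frac{\mathrm d\ln X_6}{\mathrm ds}=6+12\beta-7(1+\beta)X_7(p)-5\beta X_5(p).
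\end{equation}

\begin{lemma}\label{L.apriori}
We have $s(t)\to\infty$, and for all sufficiently large $t$
\[
|X_7(p)-6\beta|+\sum_{n\ge8}n^7X_n(p)+|\mu-6+30\beta|\le C\beta^2,\qquad0.9\le\alpha\le C,\qquad K(p)\le C\beta.
\]
\end{lemma}

\begin{proof}
Since $P=0$ and the data are not hexagonal, $X_m(0)>0$ for some $m\ge7$. The grains that stay in this class give $A\ge tX_m(0)e^{-\kappa_ms(t)}$. Hence $s(t)\to\infty$, and $X_6>0$ for $s>0$.

Let $B=\sum\binom n7X_n$. From \eqref{lyap} and $\mu\le6+12\beta$ we obtain
\[
\frac{\mathrm d}{\mathrm ds}\frac B{X_6}\le-(1-54\beta)\frac B{X_6}+6\beta,
\]
so eventually $B/X_6\le6\beta+C\beta^2$. The polyhedral formula gives $\sum_{n\le5}X_n\le B$, and thus $\mu=6+O(\beta)$. It follows that $\frac{\mathrm d}{\mathrm ds}X_7(p)\ge6\beta-(1+C\beta)X_7(p)$, so eventually $X_7(p)\ge6\beta-C\beta^2$. This proves the first estimate.

Next let $W=Y_6+7Y_7\le7A$ and $X=6\beta X_6$. By \eqref{balance} we have $\dot W\ge7X_7-(6+14\beta)\Gamma W$, and hence
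\[
\frac{\mathrm d}{\mathrm dt}\frac WX\ge7-C\beta-C\beta A\frac\Gamma X
\]
for $t\ge t_0$. Since $\mu\ge5$, we have $\int_{t_0}^t\Gamma/X\le1/(5X(t))$. Integration yields $\alpha\ge1-C\beta$ for large $t$. In particular, $tB\le CA$.

By H\"older's inequality, the area of a surviving grain satisfies
\begin{equation}\label{cube}
a(t)^3\le4a(0)^3+16\,t\int_0^tt'\,(n-6)_+^3\dd t'.
\end{equation}
Therefore $\sum\int a^3f_n\le CAt^2$ for large $t$. Since $\sum_{n\ne6}X_n\le CX$, a second application of H\"older's inequality gives $\sum_{n\ne6}Y_n\le CA\alpha^{-2/3}$. Moreover, $\mathrm dY_6/\mathrm ds\le-6Y_6+CA\alpha^{-2/3}$, and going back by $r$ in the variable $s$ increases $1/\alpha$ at most by the factor $e^{7r}$. Integrating, we find $A\le CA\alpha^{-2/3}+o(1)$. So $\alpha\le C$, and the bound for $K(p)$ follows.
\end{proof}

The self-similar solution has a constant state $p_*$, a constant $\alpha=\alpha_*$, and $\mu=\theta:=1/\gamma$.

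\begin{corollary}\label{C.profile}
The bounds of Lemma \ref{L.apriori} hold for $p_*$ and $\theta$, and we have $1.8\le\alpha_*\le2.8$. In the classes $j\le5$ the density of $p_*$ is at most $C\beta\xi^{-4}$.
\end{corollary}

\begin{proof}
We apply Lemma \ref{L.apriori} to the self-similar solution started at $t=1$, and normalize $g$ by $X_6=1$. Its moments $Y_n$ are constant, so summing \eqref{balance} over $n\ge m$ gives
\[
(1+\beta)mY_m-\beta(m-1)Y_{m-1}=\theta\sum_{n\ge7}(n-6)X_n=36\beta+O(\beta^2)\qquad\text{for }m=6,7.
\]
Thus $Y_6/(6\beta)=1+O(\beta)$ and $Y_7/(6\beta)=6/7+O(\beta)$. The Cauchy--Schwarz inequality gives $\sum_{n\ge8}nY_n\le C\beta^{3/2}$. The second moment $\sum\int a^2f_n$ is proportional to $t$ and has derivative $2\sum(n-6)Y_n$, whence $\sum_{n\le5}Y_n\le\sum_{n\ge7}(n-6)Y_n$. Up to $O(\sqrt\beta)$, the number $\alpha_*$ therefore lies between $13/7$ and $19/7$.

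Integrating \eqref{profile} gives $(\xi+6-j)g_j=G_j+\gamma(JG)_j$. The last claim now follows from $G_n\le C\beta\xi^{-3}$.
\end{proof}

We set $h=\ln(\alpha/\alpha_*)$ and fix a universal constant $\eta_0\ge1$ such that $|h|<\eta_0$ whenever the bounds of Lemma \ref{L.apriori} hold.

\section{The linear problem with prescribed clock}\label{S.linear}

\subsection{Clocks and itineraries}

A \emph{clock} on a window $0\le s\le\ell$, where $\ell\ge1$, is a nondecreasing function $\tau$ with $\tau(0)=1$. It represents physical time and may have jumps, since $\Gamma$ may vanish. A grain that starts at $(\xi,m)$ and jumps at the times $s_i$ has the area
\begin{equation}\label{area}
a(s)=\xi+(n(s)-6)\tau(s)-(m-6)\tau(0)+\sum_{\text{down},\,s_i\le s}\tau(s_i)-\sum_{\text{up},\,s_i\le s}\tau(s_i).
\end{equation}
We call a jump $5\to6$ a \emph{return}. The grain survives if and only if $a>0$ at all returns and at $s=\ell$. We define
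\[
\langle\cT_\tau p,\phi\rangle=e^{\theta\ell}\int\EE\big[\phi\big(a(\ell)/\tau(\ell),n(\ell)\big);\ \text{survival}\big]\dd p.
\]
For $\tau=e^{\theta s}$ we write $\cT$, so that $\cT p_*=p_*$. A clock has \emph{deviation} at most $\eta$ if $|\ln\tau(s)-\theta s|\le\eta$ on the window. It is \emph{regular} with deviation at most $\eta$ if, in addition,
\[
e^{-\eta}\le\frac{\tau(\ell)-\tau(s)}{e^{\theta\ell}-e^{\theta s}}\le e^\eta\qquad\text{for }0\le s<\ell.
\]

We always compare different clocks along the same path of the chain. Let $U$ be the number of upward jumps, and let $H$ be $m$ plus the number of all jumps. Then $H\le2m+2U$, and $U$ is dominated by the number of births in a Yule process with rate $\beta n$. Consequently,
\begin{equation}\label{yule}
\EE[H^i;\,U\ge u]\le C_\ell\,\beta^um^{i+u}
\end{equation}
for the finitely many integers $i,u\ge0$ used below. The \emph{itinerary} of a path is the sequence of classes it visits. For a finite sequence $w$, let $\pi(w)$ be the probability that the itinerary on $[0,\ell]$ begins with $w$.

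\begin{lemma}\label{L.density}
Let $a_*$ be the area for the clock $e^{\vartheta s}$, where $5\le\vartheta\le7$, and let $I$ be an interval.
\begin{enumerate}
\item Let $w$ end in $5$. The probability that the itinerary begins with $(w,6)$ and that $a_*\in I$ at this return is at most $\beta|I|\pi(w)$.
\item Let $j\le5$. The probability that the itinerary equals $(w,j)$ and that $a_*(\ell)\in I$ is at most $C|I|\pi(w)$. If the last jump is upward, it is at most $\beta|I|\pi(w)$.
\item The sum of $H(w)^i\pi(w)$ over all $w$ that end in a class $n\le6$ is at most $C_\ell m^i$. If $m\le7$ and we count only those $w$ with at least $u$ upward jumps, it is at most $C_\ell\beta^u$.
\end{enumerate}
\end{lemma}

\begin{proof}
During a sojourn in class $5$ we have $a_*'\le-5$. So $a_*$ lies in $I$ for a time of at most $|I|/5$, and returns occur with rate $5\beta$. For the second claim we argue in the same way with $a_*(s)+(j-6)(e^{\vartheta\ell}-e^{\vartheta s})$, whose derivative in class $j\pm1$ is $\pm\vartheta e^{\vartheta s}$.

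The sums in the third claim are bounded by the mean of $H^i$ times the number of visits to classes $n\le6$. These classes are entered at a bounded rate, so the Cauchy--Schwarz inequality and \eqref{yule} give the first bound. For the second we estimate the number of visits by $H$.
\end{proof}

Suppose that $|\tau-e^{\vartheta s}|\le C_\ell\eta$ with $\eta\le\ell$. By \eqref{area} we have $|a-a_*|\le C_\ell\eta H$ at each time, where $H$ counts the jumps up to that time. We call a return \emph{critical} if $|a_*|$ does not exceed this bound. At all other returns, $a$ and $a_*$ have the same sign. Lemma \ref{L.density} and the Markov property at the return imply
\begin{equation}\label{critical}
\EE\big[n(\ell)^7+|a(\ell)|^3+|a_*(\ell)|^3;\ \text{some return is critical}\big]\le C_\ell\,\beta\eta m^4.
\end{equation}

\subsection{Fading memory}

With constants $\Lambda,\Lambda'\ge1$ we define the seminorms
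\[
|\nu|=\Lambda\sum_{n\ge7}n^7|X_n(\nu)|+\sum_n\int_0^\infty(n+\xi)^2|F_n(\nu;\xi)|\dd\xi,\qquad
[\nu]=\max_{j\le5}\,\sup_{y\ge1}y^2|F_j(\nu;y)|,
\]
and $\|\nu\|=|\nu|+[\nu]/\Lambda'$. Notice that $\|p\|\le C\Lambda K(p)$ for every state.

\begin{lemma}\label{L.window}
There are universal constants $\Lambda$, $\Lambda'$, and $\ell\ge10\eta_0$ with the following property. Let $p$ be a state with $K(p)\le1$, let $\tau$ have deviation at most $\eta\le\ell$, and set $p'=\cT_\tau p/X_6(\cT_\tau p)$. Then
\begin{align}
\|p'-p_*\|&\le\tfrac12\|p-p_*\|+C\eta\big(K(p)+K(p')\big),\label{win1}\\
\sum_{j\le5}|X_j(p'-p_*)|&\le C\|p-p_*\|+C\eta.\label{win2}
\end{align}
If $\tau$ is regular, then $K(p')\le CK(p)$, and the last term in \eqref{win2} can be replaced by $C\eta K(p)$.
\end{lemma}

\begin{proof}
We set $\nu=p-p_*$ and $q=\cT_\tau p$. For $j\le5$ we split the tails at the end of the window as $F_j=F_j^0+F_j^1$, where $F_j^0$ comes from the paths without jumps.

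\emph{Step 1: The self-similar clock.} The seminorm $|\cdot|$ is the supremum of $\langle\cdot,\phi\rangle$ over all $\phi$ with
\begin{equation}\label{test}
\phi(0,n)=0\ \text{ for }n\le6,\qquad|\phi(0,n)|\le\Lambda n^7,\qquad|\partial_\xi\phi|\le(n+\xi)^2.
\end{equation}
For such $\phi$ we have $\langle\cT\nu,\phi\rangle=\langle\nu,\psi\rangle$, where
\[
\psi(\xi,m)=e^{\theta\ell}\,\EE\big[\phi(\xi'_+,n(\ell));\ a_*>0\text{ at all returns}\big],\qquad
\xi'=e^{-\theta\ell}\xi+\int_0^\ell\theta e^{-\theta(\ell-s)}(n(s)-6)\dd s.
\]
If $\xi$ is increased by $\eps\le1$, then by Lemma \ref{L.density} the sign of $a_*$ at some return changes with probability at most $C_\ell\beta\eps$. After such a return the grain restarts in class $6$ with area at most $1$. Hence
\[
|\partial_\xi\psi|\le\EE\big[(n(\ell)+\xi')^2;\,\xi'\ge0\big]+C_\ell\Lambda\beta\le\big(Ce^{-\ell}+C_\ell\Lambda\beta\big)(m+\xi)^2.
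\]
For the last estimate we used \eqref{chain} and
\[
n(\ell)+\xi'\le n(\ell)-2+e^{-\theta\ell}\xi+\int_0^\ell\theta e^{-\theta(\ell-s)}(n(s)-2)\dd s.
\]
For $m\le5$ we have $\psi(0,m)=0$, and $\psi(0,6)$ is irrelevant because $X_6(\nu)=0$. For $m\ge7$ we use $|\phi|\le C\Lambda\binom n7+C(\xi+\xi^3)$, Jensen's inequality, and \eqref{chain} to find
\[
|\psi(0,m)|\le C\Lambda e^{\theta\ell}\,\EE\tbinom{n(\ell)}7+C\int_0^\ell e^{\theta s}\,\EE\tbinom{n(s)}7\dd s\le\big(C\Lambda e^{-\ell/2}+C+C_\ell\Lambda\beta\big)m^7.
\]
We now fix $\Lambda$ and $\ell$ so large that $|\cT\nu|\le\frac18|\nu|$ for all small $\beta$. From here on, $C$ may depend on these two constants.

The same reasoning gives
\begin{equation}\label{step1}
|X_6(\cT\nu)|\le C|\nu|,\qquad|F_j^1(\cT\nu;y)|\le C(1+y)^{-2}|\nu|\quad\text{for }y\ge0.
\end{equation}
In the second estimate, the discontinuity of the test function at $y$ is handled by Lemma \ref{L.density}(2). The decay in $y$ holds because a path reaches this level only if $1+y\le C(H+\xi)$.

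\emph{Step 2: Changing the clock.} We compare $q$ with $\cT p$. By \eqref{critical}, paths with a critical return contribute at most $C\beta\eta$ to $|q-\cT p|$ and $C\beta\eta(1+y)^{-2}$ to $F_j^1$. Only these paths affect $X_6$, so $|X_6(q-\cT p)|\le C\beta\eta$.

For the remaining paths, the final values of a function with \eqref{test} differ by at most $C\eta(H+\xi)^3$. We call a path \emph{plain} if $m=6$ and $U=0$. By \eqref{yule},
\begin{equation}\label{notplain}
\int\EE[H^7+\xi^3;\ \text{not plain}]\dd p\le CK(p).
\end{equation}
For a plain path without jumps the difference is at most $C\eta(\xi+\xi^3)$. A plain path with jumps ends in a class $j\le5$ with area
\begin{equation}\label{plain}
a(\ell)=\xi-\sum_i\big(\tau(\ell)-\tau(s_i)\big),
\end{equation}
and it matters only if it survives for one of the clocks. The survivors for $\tau$ have mass at most $CK(p')$. For $e^{\theta s}$, and indeed for any regular clock, survival has probability at most $C\xi$. Altogether,
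\[
|q-\cT p|\le C\eta\big(K(p)+K(p')\big).
\]
The same splitting shows that $K(q)\le CK(p)$ for regular clocks.

A path without critical returns contributes to $F_j^1(q-\cT p;y)$ only if $y\le C(H+\xi)$ and $|a_*(\ell)-ye^{\theta\ell}|\le C\eta(H+y)$. A plain path needs in addition $\xi\ge y$. Lemma \ref{L.density} therefore gives
\[
|F_j^1(q-\cT p;y)|\le C\eta K(p)y^{-2}\quad\text{for }y\ge1,\qquad|F_j^1(q-\cT p;0)|\le C\eta.
\]
If $\tau$ is regular, then by \eqref{plain} a plain path contributes at $y=0$ only if $|a_*(\ell)|\le C\eta\xi$. The last bound then improves to $C\eta K(p)$.

\emph{Step 3: Paths without jumps.} We have $F_j^0(q;y)=e^{(\theta-\kappa_j)\ell}F_j(p;y')$ with
\[
y'=\tau(\ell)y+(6-j)(\tau(\ell)-1)\ge\max\{1,e^{(\theta-1)\ell}y\}.
\]
Writing $p=p_*+\nu$ and using the density bound from Corollary \ref{C.profile}, we obtain
\[
|F_j^0(q-\cT p_*;y)|\le e^{\theta\ell}(y')^{-2}[\nu]+C\beta\eta(1+y)^{-2}.
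\]
Together with Steps 1 and 2, this gives $[q-p_*]\le\frac18[\nu]+C|\nu|+C\eta K(p)$. For sufficiently large $\Lambda'$ we thus obtain \eqref{win1} for $q$, with $\frac14$ in place of $\frac12$, as well as both versions of \eqref{win2} for $q$.

It remains to normalize. We have $X_6(q)\ge e^{(\theta-\kappa_6)\ell}\ge1-C\beta$ and $|X_6(q)-1|\le C|\nu|+C\beta\eta$. Since $K(p_*)\le C\beta$, all claims follow from $X_6(q)(p'-p_*)=q-p_*+(1-X_6(q))p_*$.
\end{proof}

\section{Convergence to the self-similar solution}\label{S.conv}

We now look back from a fixed time over a long window of length $L$. The \emph{age} $r\in[0,L]$ is the distance in $s$ to the end of the window, and $\eps_L$ denotes universal quantities that tend to $0$ as $L\to\infty$.

\subsection{The limit problem $\beta\to0$}

Let $z(r)$ be the physical time at age $r$, normalized by $z(0)=1$, and set $x=1-z$. Consider a hexagon of area $a_0$ that jumps to class $7$ at age $r_0$ and then loses $k\le5$ sides at the ages $r_1>\dots>r_k$. With $x_i=x(r_i)$, its final area is
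\[
a=a_0+x_0-x_1-\dots-x_k.
\]
On the set $L>r_1>\dots>r_k>0$ we define
\[
\mathrm dm_k=\frac{7!}{(7-k)!}\,e^{r_1+\dots+r_k}\dd r_1\cdots\mathrm dr_k,
\]
with an additional factor $e^{2r_5}$ if $k=5$, because class $2$ cannot be left downwards. The probability density of the path above, multiplied by $e^{\theta L}/(6\beta)$, equals
\begin{equation}\label{weights}
\big(1+O_L(\beta)\big)\,e^{-r_0}\dd r_0\dd m_k.
\end{equation}
With the convention $r_1=0$ for $k=0$, we are thus led to
\[
\cM(z,a_0)=\sum_{k=2}^5(k-1)\int\!\!\int_{r_1}^L\one_{a>0}\,e^{-r_0}\dd r_0\dd m_k,\qquad
\cA(z,a_0)=\sum_{k=0}^5\int\!\!\int_{r_1}^La_+\,e^{-r_0}\dd r_0\dd m_k.
\]
These are the negative part of the polyhedral defect and the area of the grains in question. The next lemma is the core of the proof. The signs in it are either all upper or all lower.

\begin{lemma}\label{L.key}
Let $L\ge2\eta_0$, $0<\omega\le\eta_0$, and $z_*=e^{-6r}$. Let $z$ be strictly decreasing with $z(0)=1$ and $0\le\pm\ln(z/z_*)\le6\omega$, and set $c=e^{\mp\omega}$. Then there is a number $\cG\ge0$ such that, for all $a_0\ge0$,
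\begin{align*}
\pm\big(\cM(z,a_0)-\cM(z_*,a_0)\big)&\ge c\,\cG-|c-1|-(\eps_L+C_La_0)\,\omega,\\
\pm\big(\cA(z,a_0)-\cA(z_*,a_0)\big)&\le3\max\{1,1/c\}\,\cG+(\eps_L+C_La_0)\,\omega.
\end{align*}
\end{lemma}

\begin{proof}
\emph{Step 1: Integration over $r_0$.} Let $\ln E(y)$ be the Lebesgue measure of $\{r\in[0,L]:x(r)\le y\}$, and set
\[
\varphi=1/E-e^{-L},\qquad\chi(y)=(1-y)_+^{1/6},\qquad\varphi_b=(b\chi-e^{-L})_+.
\]
Then $\varphi(y)=\int_0^L\one_{x_0>y}\,e^{-r_0}\dd r_0$, and therefore
\[
\cM(z,a_0)=\sum_{k\ge2}(k-1)\int\varphi\big(\max\{x_1,\,x_1+\dots+x_k-a_0\}\big)\dd m_k.
\]
For $z_*$ we have $\varphi=\varphi_1$, and the assumption on $z$ implies
\begin{equation}\label{envelope}
\pm\varphi_c\le\pm\varphi\le\pm\varphi_1.
\end{equation}
In the first claim we may thus replace $\varphi$ by $\varphi_c$ in $\cM(z,a_0)$.

After this replacement it suffices to consider $a_0=0$. Indeed, the integrand is Lipschitz in $(x_1,\dots,x_k,c,a_0)$ and piecewise smooth, with bounds $C_L$. Consider its mixed second difference with respect to the changes $(z_*,1)\to(z,c)$ and $0\to a_0$. It is always at most $C_L\min\{a_0,\omega\}$. It is at most $C_La_0\omega$ unless, for the clock $z_*$, one of the numbers $x_2$ and $|x_1+\dots+x_k-1+e^{-6L}|$ is less than $C(a_0+\omega)$. This exceptional set has measure at most $C_L(a_0+\omega)$, so the total error is at most $C_La_0\omega$. The same argument applies to the integrand $a_+$ of $\cA$.

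\emph{Step 2: The polyhedral defect.} Let $V_k(y)=m_k\{x_1+\dots+x_k\le y\}$ and $V_0=1$. A star marks the corresponding quantities for $z_*$. Since $z$ and $z_*$ are ordered, we have
\[
\Delta_k:=\pm(V_k-V_k^*)\ge0.
\]
We define $y_b$ by $b\chi(y_b)=e^{-L}$, and set
\[
\bar y=\min\{y_1,y_c\},\qquad\cG=\sum_{k\ge2}(k-1)\int_0^{\bar y}\Delta_k|\chi'|\dd y.
\]
For $z_*$, the condition $x_1+x_2\le1$ forces $r_2\le Ce^{-6r_1}$, so $V_k^*(1)\le C$ for $k\ge2$. Using $\int\varphi_b\dd V_k=b\int_0^{y_b}V_k|\chi'|$ and $c|\chi(y_c)-\chi(y_1)|=|c-1|e^{-L}$, we find
\[
\pm\sum_{k\ge2}(k-1)\Big(\int\varphi_c\dd V_k-\int\varphi_1\dd V_k^*\Big)\ge c\,\cG-|c-1|\,\cM(z_*,0)-C\omega e^{-L}.
\]

It remains to show $\cM(z_*,0)\le1$, and by monotonicity we may take $L=\infty$ for this. The measures $e^{-r_0}\dd r_0\dd m_k$ then describe, at $s=0$, grains with $\beta=0$ and clock $t=e^{6s}$ that are injected into class $7$ with zero area at rate $e^{-6s}$. This population is self-similar. Its area $\sum_k\int V_k^*\chi$ is finite and constant in time, so its polyhedral defect vanishes. Hence $\cM(z_*,0)$ equals the mass of class $7$, which is $\int_0^\infty e^{-r_0}\dd r_0=1$.

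\emph{Step 3: The area.} We have $\cA(z,0)=\sum_k\int_0^1V_k\varphi$, so \eqref{envelope} gives
\begin{equation}\label{areadiff}
\pm\big(\cA(z,0)-\cA(z_*,0)\big)\le\sum_{k\ge1}\int_0^{y_1}\Delta_k\varphi_1\le\sum_{k\ge1}\int_0^{\bar y}\Delta_k\chi+\eps_L\omega.
\end{equation}
Here we used that $\varphi_1\le C\omega e^{-L}$ and $\Delta_k\le Ce^L$ on $(\bar y,y_1)$, an interval of length at most $Ce^{-6L}$. Let $\Theta=|E-E_*|$. Since $V_1=7(E-1)$ and $V_2=21(E-1)*\mathrm dE$, we have
\[
\Delta_1=7\Theta,\qquad\Delta_2=21\,\Theta*\mathrm dE_*+21\,\Theta*\mathrm dE.
\]
On $[0,\bar y]$ we have $E_*=1/\chi$ and $\rho:=\Theta\chi\le C\omega$. Explicit integration shows
\[
\int_x^{\bar y}E_*'(y-x)|\chi'(y)|\dd y=\frac{\chi(x)}{6x}\big(1-R(x)\big),\qquad R(x)=\Big(\frac{1-\bar y}{(1-x)(1-\bar y+x)}\Big)^{1/6}\le1.
\]
The part of $\cG$ that stems from $\Theta*\mathrm dE_*$ is therefore $\cG_*=\frac72\int_0^{\bar y}\rho\,(1-R)\dd x/x$. As $L\to\infty$ we have $R\to0$ pointwise. For each fixed integrable function $0\le\zeta\le1/x$ this implies
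\begin{equation}\label{gain}
\int_0^{\bar y}\zeta\rho\dd x\le\tfrac27\cG_*+\eps_L\omega.
\end{equation}

We now estimate the terms in \eqref{areadiff}. From $\chi(x+x')\le\chi(x)\chi(x')$ and \eqref{gain} we obtain
\[
\int_0^{\bar y}\big(7\Theta+21\,\Theta*\mathrm dE_*\big)\chi\le7\int_0^{\bar y}\big(1+\tfrac12\ln\tfrac1x\big)\rho\le2\cG_*+\eps_L\omega.
\]
The identity $\chi=6(1-y)|\chi'|$ gives $\chi-3|\chi'|\le\frac12\chi\one_{y<1/2}$. With $\zeta=2\cdot\one_{x<1/2}$ we deduce
\[
21\int_0^{\bar y}(\Theta*\mathrm dE)\big(\chi-3|\chi'|\big)\le\tfrac{21}2\big(E(\tfrac12)-1\big)\int_0^{1/2}\rho\le\tfrac32\big(E(\tfrac12)-1\big)\cG_*+\eps_L\omega.
\]
For $k\ge3$ we simply use $\chi\le3(k-1)|\chi'|$. The right-hand side of \eqref{areadiff} is thus at most
\[
3(\cG-\cG_*)+\big(\tfrac12+\tfrac32E(\tfrac12)\big)\cG_*+\eps_L\omega,
\]
and the claim follows from $E(\frac12)\le2^{1/6}\max\{1,1/c\}$.
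\end{proof}

\subsection{A maximum principle for the clock}

We choose $s_0$ such that the bounds of Lemma \ref{L.apriori} hold whenever $s(t)\ge s_0$. For a multiple $L\ge2\ell$ of $\ell$ and $0<\sigma\le1/(8L)$ we define the barrier
\[
\eta(s)=\eta_0\min\{1,e^{-\sigma(s-s_0-L)}\}.
\]

\begin{lemma}\label{L.barrier}
There are universal constants $L$, $\sigma$, and $\beta_0$ such that, for $\beta\le\beta_0$ and $s=s(t)\ge s_0$,
\begin{equation}\label{barrier}
|h|<\eta(s),\qquad|\mu-\theta|<\sigma\eta(s),
\end{equation}
and
\begin{equation}\label{close}
\|p-p_*\|\le C\beta\eta(s),\qquad\sum_{j\le5}|X_j(p-p_*)|\le C\eta(s).
\end{equation}
\end{lemma}

\begin{proof}
We choose first $L$ large, then $\sigma$ small, and finally $\beta_0$ small. Constants without the subscript $L$ do not depend on these choices.

\emph{Step 1: The first contact.} By Lemma \ref{L.apriori}, \eqref{barrier} holds for $s\le s_0+L$. Both $h$ and $\mu$ are continuous in $t$. Suppose that \eqref{barrier} fails for the first time at $t=T$, and let $S=s(T)$. We choose a right inverse $t(s)$ of $s(t)$ with $t(S)=T$. It is strictly increasing, and we use it to regard $h$, $\mu$, and $p$ as functions of $s$. By \eqref{mualpha},
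\begin{equation}\label{clock}
\ln\frac{t(s'')}{t(s')}=\int_{s'}^{s''}\mu\dd s+h(s')-h(s'').
\end{equation}
On each window $[s',s'+\ell]\subset[s_0,S]$ the normalized clock therefore has deviation at most $3\eta(s')$. We iterate \eqref{win1}, using $K(p)\le C\beta$ and $e^{\sigma\ell}\le3/2$, and then apply \eqref{win2}. This proves \eqref{close} up to time $T$, and for all times if \eqref{barrier} never fails.

From now on we write $\eta=\eta(S)$. By \eqref{mualpha} and \eqref{close} we have $|\mu(S)-\theta|\le C\beta\eta<\sigma\eta$. Hence $h(S)=\pm\eta$, and we have to derive a contradiction from this. We write $o(\eta)$ for terms bounded by $\big(\eps_L+C_L(\sigma+\sqrt\beta)\big)\eta$.

\emph{Step 2: A comparison clock.} For $0\le r\le L$ we set
\[
z(r)=t(S-r)/T,\qquad\vartheta=\theta\pm4\sigma\eta,\qquad z_*(r)=e^{-\vartheta r},\qquad\omega=(1+4\sigma L)\eta/3.
\]
From \eqref{clock} and $\eta(S-r)\le e^{\sigma r}\eta$ we obtain
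\[
0\le\pm\ln(z/z_*)\le6\omega\le3\eta.
\]
We define $\tilde z(r)=\max\{z_*(r),z(L)\}$ for $r<L$, and $\tilde z(L)=z(L)$. This clock agrees with $z$ at both ends of the window and satisfies $0\le\pm(z-\tilde z)\le C\eta z_*$. Let $q$ and $\tilde q$ be the images of $p(S-L)$ under the operators $\cT_\tau$ on the window of length $L$ that correspond to $z$ and $\tilde z$.

We cut this window into pieces of length $\ell$. On the first piece, $\tilde z$ defines a regular clock with deviation at most $10\eta$. On the others it coincides with $z_*$ and is regular with deviation at most $C\sigma\eta$. By Lemma \ref{L.window} and \eqref{close}, the state $\tilde p=\tilde q/X_6(\tilde q)$ satisfies
\[
\|\tilde p-p_*\|+\sum_{j\le5}|X_j(\tilde p-p_*)|\le\big(C2^{-L/\ell}+C_L\sigma\big)\beta\eta.
\]
Moreover, $X_6(q)=\exp\int_{S-L}^S(\theta-\mu)=1+o(\eta)$. Comparing both clocks with $z_*$ by means of \eqref{critical}, we also get $X_6(\tilde q)=1+o(\eta)$. We now use the two conservation laws, in the form $P(q)=P(p_*)=0$ and $\langle p(S),\xi\rangle=6\beta\alpha_*e^{\pm\eta}$. They yield
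\begin{equation}\label{laws}
\delta M:=\pm\frac{P(\tilde q-q)}{6\beta}=o(\eta),\qquad
\delta A:=\pm\frac{\langle q-\tilde q,\xi\rangle}{6\beta}=\alpha_*|e^{\pm\eta}-1|+o(\eta).
\end{equation}

\emph{Step 3: Four groups of paths.} We compute $\delta M$ and $\delta A$ a second time, path by path. The \emph{weight} of a set of paths is its mass, for the initial distribution $p(S-L)$, multiplied by $e^{\theta L}/(6\beta)$. We measure areas in units of $T$. The initial area $a_0=\xi z(L)$ then satisfies
\begin{equation}\label{small}
\langle p(S-L),a_0\rangle\le C\beta e^{-5L},\qquad\langle p(S-L),a_0^3\rangle\le C\beta e^{-15L}.
\end{equation}
We denote the final areas for the three clocks by $a$, $\tilde a$, and $a_*$.

\emph{Group I: $m\le7$ and $U=0$.} If the path jumps at the ages $r_1>\dots>r_k$, then
\[
\pm(a-\tilde a)=\sum_i|z-\tilde z|(r_i)\ge0.
\]
So this group contributes a number $\cG_0\ge0$ to $\delta M$. A path that survives for exactly one of the two clocks ends in a class $j\le5$ and has $|a-\tilde a|\le k\le2(6-j)$. Such paths contribute at most $2\cG_0$ to $\delta A$.

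The paths that survive for both clocks have $|a-\tilde a|\le C\eta z_*(r_k)$, and we claim that they contribute $o(\eta)$. By \eqref{small}, those with $a_0\ge1/4$ have weight at most $\eps_L$. Let $a_0<1/4$. For $m\le5$ there are no survivors. For $m=6$ and $k\ge1$, the condition $\tilde a>0$ requires $r_1\le Ca_0$, which has weight at most $Ce^{-5L}$. Class $7$ has initial mass at most $C\beta$, so the paths with $m=7$ and $k=1$ contribute at most
\[
C\eta\int_0^Le^{r_1-L}z_*(r_1)\dd r_1\le C\eta e^{-L}.
\]
For $m=7$ and $k\ge2$, survival requires $\tilde z(r_1)+\tilde z(r_2)>1-a_0$, and hence $r_2\le C(z_*(r_1)+a_0)$. The probability of this event, multiplied by $e^{\theta L}$, is at most
\begin{equation}\label{old}
C\int_0^Le^{r_1-L}\big(z_*(r_1)+a_0\big)\dd r_1\le C(e^{-L}+a_0).
\end{equation}
This proves the claim.

\emph{Group II: $m=6$, $U=1$, and the first jump is upward.} These are the paths of Lemma \ref{L.key}. We first replace $\tilde z$ by $z_*$. This matters only for the upper sign and for $r_0>L-\eta$. By the computation leading to \eqref{old}, the paths of this kind that survive in a class $j\le5$ have weight $o(\eta)$. Those that end in class $6$ or $7$ have bounded weight, and all areas change by at most $C\eta e^{-5L}$. The replacement therefore costs $o(\eta)$.

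We next multiply all ages by $\vartheta/6$, so that $z_*$ becomes $e^{-6r}$. In view of \eqref{weights}, the weights are then those of Lemma \ref{L.key} up to a factor $1+O_L(\beta+\sigma)$. Dropping this factor costs $o(\eta)$, because $|a-a_*|\le C\eta$ and the set $|a_*|\le C\eta$ has weight at most $C_L\eta$. We finally average over $a_0$, using $X_6(p)=1$ and \eqref{small}. With $c=e^{\mp\omega}$, the group contributes at least $c\cG-|c-1|+o(\eta)$ to $\delta M$, and at most $3\max\{1,1/c\}\cG+o(\eta)$ to $\delta A$.

\emph{Group III: $m=6$, $U=1$, and the first jump is downward.} There are finitely many such itineraries, and they stay in the classes $n\le6$. Let $d_1,d_2,\dots$ be the durations, measured with $z_*$, of the sojourns after the first jump, and let $n_1=5,n_2,\dots$ be their classes. For fixed $a_0$ the weight has density at most $C_L$ in these variables, and
\[
a_*=a_0-\sum_i(6-n_i)d_i.
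\]
Survival for $z$ or $\tilde z$ requires $d_1\le a_0+C\eta$, and $|a_+-\tilde a_+|\le\min\{a_0,C\eta\}$. The contribution to $\delta A$ is thus at most $C_La_0\eta$, and hence $C_L\beta\eta$ on average.

Only paths that end in a class $j\le5$ and have $|a_*|\le C\eta$ contribute to $\delta M$. They have at least two sojourns with $n_i\le5$, so their weight is at most $C_L\eta(a_0+\eta)$, and $C_L\eta(\beta+\eta)$ on average. On the other hand, the survivors in the classes $j\le5$ have weight at most $C_L\beta$ for each clock. For $z$ this holds because, by Lemma \ref{L.apriori}, living grains jump upwards from these classes at a rate of at most $C\beta^2X_6$. For $\tilde z$ it holds because the last jump must occur at an age of at most $C_La_0$. The contribution to $\delta M$ is therefore bounded by
\[
C_L\min\{\beta,\eta(\beta+\eta)\}\le C_L\sqrt\beta\,\eta.
\]

\emph{Group IV: All other paths.} These have $m\ge8$, or $m\ne6$ and $U\ge1$, or $U\ge2$. By Lemma \ref{L.apriori}, \eqref{yule}, and Lemma \ref{L.density}, each case provides a factor $\beta^2$. Survival differs for $z$ and $\tilde z$ only if there is a critical return, or if the path ends in a class $j\le5$ with $|a_*|\le C\eta H$. By Lemma \ref{L.density}, both events provide a further factor $C_L\eta$. Otherwise we have $|a-\tilde a|\le C\eta H$. This group thus contributes $O_L(\beta\eta)$ to both $\delta M$ and $\delta A$.

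\emph{Step 4: Conclusion.} Combining Step 3 with \eqref{laws} gives
\[
\cG_0+c\,\cG\le|c-1|+o(\eta),\qquad\alpha_*|e^{\pm\eta}-1|\le2\cG_0+3\max\{1,1/c\}\,\cG+o(\eta).
\]
Let $v=e^{\pm\eta/3}$, so that $1/c=v+o(\eta)$. For the upper sign we find
\[
\alpha_*(v^3-1)\le3v(v-1)+o(\eta).
\]
For the lower sign we have $v^3=\alpha/\alpha_*\ge0.9/2.8$, and hence $v>0.68$. Then $c\le3/2$ for small $\sigma$, which gives $2\cG_0+3\cG\le\frac3c(\cG_0+c\cG)$ and
\[
\alpha_*(1-v^3)\le3(1-v)+o(\eta).
\]
We divide by $|v-1|\ge\eta/C$ and use $\alpha_*\ge1.8$. In both cases the result is
\[
1.8\,(1+v+v^2)\le3\max\{1,v\}+\eps_L+C_L(\sigma+\sqrt\beta).
\]
For $v\ge2/3$ the left-hand side exceeds $3\max\{1,v\}$ by at least $0.8$. This is a contradiction if $L$, $\sigma$, and $\beta_0$ are chosen as announced.
\end{proof}

\subsection{Proof of the main result}\label{S.end}

Assume first that \eqref{third} holds. By \eqref{barrier} and \eqref{clock} we have $\ln t=\theta s+\mathrm{const}+O(e^{-\sigma s})$. Moreover,
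\[
tF_n(t\xi,t)=\frac A{6\beta\alpha}F_n(p;\xi),\qquad G_n(\xi)=\frac A{6\beta\alpha_*}F_n(p_*;\xi),
\]
so \eqref{barrier} and \eqref{close} give $D=O(e^{-\sigma s})$. This proves Theorem \ref{main} in this case, with $\delta=\sigma/7$.

We now drop \eqref{third} and show that the initially very large grains are negligible. In what follows, constants may depend on $f$ and $\beta$, and $o(1)$ refers to $t\to\infty$. The proof of Lemma \ref{L.apriori} did not use \eqref{third} before \eqref{cube}. We therefore still have $tX_6\le C$ and $X_6\ge e^{-6.1s}/C$ for large $t$, and hence $e^{-6.9s(t)}\le C(1+t)^{-1.1}$.

Consider the grains with initial area larger than $t$. Their number is $o(1/t)$, and their initial area and initial seventh moment in $n$ are $o(1)$. By \eqref{chain}, their contribution to $\sum n^7X_n(t')$ is at most
\[
o(1)\big((1+t')^{-1.1}+1/t\big),
\]
uniformly in $t'$. At times $t'\in[t,Ct]$ they thus contribute $o(1/t)$ to $\sum n^7X_n$, and by integration $o(1)$ to the area. By \eqref{cube}, those with initial area at most $t'$ contribute $o(t^2)$ to the third moment in $a$.

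We now form the state $p$ at time $t$ only from the grains with initial area at most $t$, and keep the definitions of $\alpha$ and $\mu$ in terms of $X_6$. Since $\sum\int_0^ta^3f_n(a,0)\dd a=o(t^2)$, the rest of the proof of Lemma \ref{L.apriori} applies and gives $\alpha\le C$ and $K(p)\le C\beta$ with universal constants. By the preceding estimates, the formulas \eqref{mualpha} and $P(p)=0$ hold up to errors $o(1)$. Likewise, over a window of length $\ell$ or $L$, the state evolves by the normalized operator $\cT_\tau$ up to an error $o(1)$ in total variation with weight $n^7+\xi^3$.

Let $0<\eta_\infty<\eta_0$. We choose $s_0$ so large that all these errors are less than $\beta^2\eta_\infty$, and replace the barrier by $\max\{\eta(s),\eta_\infty\}$. The errors are then absorbed in the estimates of Lemma \ref{L.barrier}, whose proof applies without further change. It gives $\limsup(D+|\mu-\theta|)\le C\eta_\infty$. Since $\eta_\infty$ is arbitrary, we obtain $D\to0$ and, by \eqref{clock}, $s(t)/\ln t\to\gamma$. This completes the proof of Theorem \ref{main}.\qed

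\end{document}
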